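\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Pf}{\mathcal P_{{\rm fin},0}}
\newcommand{\PN}{\Pf(\N)}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lett}{alph}

\begin{document}

\title[The laws of set addition]{Power Monoids: A Complete Set of Laws\\ for the Addition of Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under setwise addition, the finite subsets of $\N$ containing $0$ form a commutative, reduced, unit-cancellative monoid $\PN$. We prove that this monoid obeys no other laws: Every finite fragment of every monoid with these three properties can be reproduced by finite sets of integers, with atoms represented by irreducible sets. We also obtain a finite list of axioms for the universal theory of addition and inclusion in $\PN$, and we show that this theory is PSPACE-complete.

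Moreover, we determine the finitely generated submonoids of $\Pf(\N^d)$ up to isomorphism, for every $d$, and we embed every finite commutative aperiodic monoid in the ideal class monoid of a numerical semigroup. The main tool is a theorem on distributed computation, by which reachability in a finite system of agents can be certified by one vector equation whose solutions can be updated locally.
\end{abstract}

\maketitle

\section{Introduction}

Much of factorization theory is concerned with commutative, unit-cancellative monoids, which one may take to be reduced after factoring out the units. The class is very wide. It includes the non-zero elements of any integral domain, the non-zero ideals of any Noetherian domain, and all monoids defined by homogeneous relations between commuting generators.

Fan and Tringali \cite{FT} began the arithmetic study of another member of the class, the monoid $\PN$ of finite subsets of $\N$ containing $0$, with the operation $A+B:=\{a+b: a\in A,\ b\in B\}$. They showed that it is unit-cancellative and reduced, that it sits inside the power monoid of every Dedekind-finite, non-torsion monoid, and that it is not equimorphic to any cancellative monoid \cite[Corollary 3.6, Theorem 3.8, and Proposition 4.12]{FT}.

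This raises two questions. The first is arithmetic: How much of the behavior of general unit-cancellative monoids is already present in $\PN$? The second is combinatorial: If finite sets of integers satisfy some equalities or inclusions between their sumsets, which others must they satisfy? The following theorem answers both.

\begin{main}
Let $H$ be a commutative monoid.
\begin{enumerate}[label={\rm(\roman*)}]
\item $H$ is reduced and unit-cancellative if and only if, for every finite $E\subseteq H$, some homomorphism from the submonoid generated by $E$ to $\PN$ is injective on $E$.
\item If $H$ is finitely generated, then $H$ embeds in $\PN$ if and only if it is reduced and unit-cancellative and all its submonoids have cyclic Grothendieck groups.
\item Every universal sentence true in $(\PN,+,\{0\},\subseteq)$ follows from the axioms of commutative monoids and of partial orders, together with
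\[
\{0\}\subseteq A,\qquad A\subseteq B\Rightarrow A+C\subseteq B+C,\qquad A+B=A\Rightarrow B=\{0\}.
\]
\end{enumerate}
In {\rm(i)} and {\rm(ii)}, the homomorphism can be chosen to map atoms to atoms.
\end{main}

The difficulty lies in the finiteness of the sets. Suppose we want $A+B=C+D$. We can represent each $x\in A+B$ in $C+D$ by putting a new point $y$ into $C$ and the point $x-y$ into $D$. But this creates new elements of $C+D$, which call for new points in $A$ and $B$, and the process never stops. Filling the sets with long intervals does enforce the equality, but it also erases the differences between other sumsets that we may wish to keep apart.

\subsection{Plan of the paper and background}
In \S\,\ref{sec:systems}, we consider finitely many agents that change their states in groups. We attach integer vectors to the states so that a zero sum certifies reachability, and so that a group can maintain the zero sum without involving anybody else (Theorem \ref{th:certificates}). In \S\,\ref{sec:power}, we apply this to a system whose moves merge and split elements of a finite monoid. This replaces the endless process above by a finite construction, and yields representations of finite monoids by subsets of $\N$ (Theorem \ref{th:nil} and Corollary \ref{cor:aperiodic}). In \S\,\ref{sec:laws}, we prove the three parts of the Main Theorem (Theorems \ref{th:local} and \ref{th:global} and Corollary \ref{cor:axioms}, respectively) and the analogue of (ii) in higher dimension. We also show that the non-zero ideals of any Noetherian domain of dimension at least two obey the same multiplicative laws as $\PN$ (Corollary \ref{cor:ideals}), and we determine the complexity of deciding the laws of addition and inclusion (Corollary \ref{cor:pspace}).

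The closest earlier result we know is Trnkov\'a's theorem \cite{Trn} that every commutative semigroup embeds in the semigroup of all non-empty subsets of a suitable abelian group. There the sets may be infinite. For $\PN$ itself, Bienvenu and Geroldinger \cite{BG} computed the Grothendieck group and classified the divisor-closed submonoids. Shitov \cite{Sh} proved that almost all elements are atoms, and Reinhart \cite{Re} studied the sets of lengths. The survey \cite{Tr} covers further work, notably on isomorphisms and automorphisms.

On the combinatorial side, Kravitz \cite{Kr} and Fox, Kravitz, and Zhang \cite{FKZ} showed that the relative sizes of iterated sumsets can be prescribed. Our results prescribe relations between the sumsets themselves. Ideal class monoids of numerical semigroups were introduced by Barucci and Khouja \cite{BK} and studied further in \cite{CDG}.

An essential ingredient is Zielonka's theorem on asynchronous automata \cite{Zi}, in the form due to Cori, M\'etivier, and Zielonka \cite{CMZ}. We include a proof, since it may be unfamiliar to readers in factorization theory.

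\subsection{Generalities}
We write $\N$ for the non-negative integers, $\llb a,b\rrb$ for $\{x\in\Z: a\le x\le b\}$, and $\mathbf e_i$ for the standard basis vectors. Outside \S\,\ref{sec:systems}, monoids are commutative and, except for monoids of ideals of rings, additive. Homomorphisms preserve the identity. A monoid is \emph{reduced} if $0$ is its only unit, and \emph{unit-cancellative} if $a+b=a$ forces $b$ to be a unit. An \emph{atom} is a non-unit that is not a sum of two non-units. We denote by $\langle E\rangle$ the submonoid generated by $E$, and we allow ideals of monoids to be empty. The congruences and the ideals of a finitely generated monoid satisfy the ascending chain condition, and in particular the monoid is finitely presented (R\'edei's theorem, see \cite{Gr}).

For a monoid $M$, we let $\mathcal P_0(M)$ be the monoid of all subsets of $M$ containing $0$, and $\Pf(M)$ its submonoid of finite sets. The $k$-fold sumset of $A$ is $kA$.

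An \emph{ordered monoid} is a monoid with a partial order for which $0$ is the least element and $a\le b$ implies $a+c\le b+c$. Such a monoid is reduced. Examples are $\mathcal P_0(M)$ under inclusion, and any reduced unit-cancellative monoid under divisibility. A \emph{grading of rank $r$} on a monoid $H$ is a homomorphism $\delta:H\to\N^r$ with $\delta^{-1}(0)=\{0\}$.

\section{Distributed systems}\label{sec:systems}

\subsection{Traces}
Let $\Sigma$ be a finite alphabet in which every letter $a$ has a non-empty \emph{domain} $\dom(a)$. Two letters are \emph{dependent} if their domains meet. For $C\subseteq\Sigma$, let $D(C)$ be the set of letters dependent on some letter of $C$. A \emph{trace} is a word over $\Sigma$, considered up to exchanges of adjacent independent letters. Traces form a non-commutative monoid $\mathbf T$ under concatenation, with identity $\varepsilon$. We write $\lett(t)$ for the set of letters occurring in $t$.

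The occurrences of letters in a trace $t$ are its \emph{events}. We put $e\le f$ if there is a sequence of events from $e$ to $f$, running from left to right, in which consecutive letters are dependent. This is a well-defined partial order, and events with dependent letters are comparable. We identify a set of events with the trace it spells. A \emph{prefix} of $t$ is a downward closed set $s$ of events; for such a set, $t=s\,(t\smallsetminus s)$.

Let $\partial_Ct$ be the smallest prefix containing all events with letter in $C$, and write $\partial_a$ for $\partial_{\{a\}}$. For all traces $s,v$ we have
\begin{equation}\label{eq:prefix}
\partial_C(sv)=(\partial_{C'}s)(\partial_Cv),\qquad
sv\smallsetminus\partial_C(sv)=(s\smallsetminus\partial_{C'}s)(v\smallsetminus\partial_Cv),
\end{equation}
where $C':=C\cup D(\lett(\partial_Cv))$. Indeed, a sequence as above that starts in $s$ and ends at a letter of $C$ either stays in $s$ or steps from $s$ into $\partial_Cv$.

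\begin{proposition}[Cori, M\'etivier, and Zielonka]\label{prop:CMZ}
Let $\varphi$ be a homomorphism from $\mathbf T$ to a finite monoid. There is a map $\mu$ from $\mathbf T$ to a finite set with the following properties, where $t\in\mathbf T$, $A,B\subseteq\Sigma$, and $a\in\Sigma$:
\begin{enumerate}[label={\rm(\textsc{z}\arabic*)}]
\item\label{Z1} $\mu(t)$ determines $\varphi(t)$.
\item\label{Z2} $A$, $B$, $\mu(\partial_At)$, and $\mu(\partial_Bt)$ determine $\mu(\partial_{A\cup B}t)$.
\item\label{Z3} $a$ and $\mu(\partial_{D(\{a\})}t)$ determine $\mu(\partial_a(ta))$.
\end{enumerate}
\end{proposition}

\begin{proof}
We follow the time-stamping method of \cite{CMZ}. Let $e$ be an event with letter $c$, and $s$ the prefix of events strictly below $e$. Recursively, the \emph{stamp} of $e$ is the least positive integer that is not the stamp of the last $c$ in $\partial_ds$ for any $d\in\Sigma$. Stamps are at most $|\Sigma|+1$, and they do not change on passing to a prefix. Let $\mu(t)$ record, for every $C\subseteq\Sigma$, the element $\varphi(t\smallsetminus\partial_Ct)$ and, for each letter $c$, the stamp of the last $c$ in $\partial_Ct$ (or $0$ if there is none). Taking $C=\varnothing$ gives \ref{Z1}.

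\smallskip
\textsc{Claim.} \emph{The last $c$ in $\partial_At$ and the last $c$ in $\partial_Bt$ are the same event if and only if they have the same stamp.}
\smallskip

Call these events $e$ and $e'$, suppose that $e<e'$, and let $s$ consist of the events strictly below $e'$. Choose $e=f_0<\dots<f_j$, with consecutive letters dependent and the letter of $f_j$ in $A$. Let $f_i$ be the last of these events lying in $s$, and $d$ its letter. Every $d$ in $s$ belongs to $\partial_At$. This is clear if $i=j$; otherwise, such an event is comparable with $f_{i+1}\notin s$, and hence is below $f_{i+1}$. Thus $e\in\partial_ds\subseteq\partial_At$, and $e$ is the last $c$ in $\partial_ds$. By construction, the stamp of $e'$ differs from that of $e$. This proves the claim.

By \eqref{eq:prefix}, one can compute $\mu(sv)$ from $\mu(s)$ if one knows, for every $C$,
\begin{equation}\label{eq:data}
\varphi(v\smallsetminus\partial_Cv),\quad \lett(\partial_Cv),\quad\text{and the stamp in $sv$ of the last $c$ in $\partial_Cv$, for each $c$.}
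\end{equation}
For \ref{Z3}, take $s=\partial_{D(\{a\})}t$ and $v=a$. Then $sv=\partial_a(ta)$, and the stamp of the new event is determined by $\mu(s)$.

For \ref{Z2}, write $\partial_At=ru$ and $\partial_Bt=rv$, where $r:=\partial_At\cap\partial_Bt$. No event of $u$ is comparable with an event of $v$. Hence the letters of $u$ are independent of those of $v$, and $\partial_{A\cup B}t=ruv$. By the claim, comparing stamps reveals the set $E$ of letters occurring in neither $u$ nor $v$.

Consider a maximal event of $r$, with letter $c$. If $c$ occurred in $u$, this event would be maximal in $rv=\partial_Bt$, so that $c\in B$. That is impossible, since no letter of $B$ occurs in $u$. Symmetrically, $c$ does not occur in $v$. It follows that $r=\partial_E(rv)$, and therefore
\[
\partial_Cv=\partial_{E\cup C}(rv)\smallsetminus\partial_E(rv),\qquad v\smallsetminus\partial_Cv=rv\smallsetminus\partial_{E\cup C}(rv).
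\]
Applying the claim to $rv$, we see that $E$ and $\mu(rv)$ determine all the data \eqref{eq:data} for $s=ru$.
\end{proof}

\subsection{Additive certificates}
\begin{definition}
A \emph{system} with agents $1,\dots,n$ consists of finite sets $Q_1,\dots,Q_n$ of states, an initial element of the set $Q_1\times\dots\times Q_n$ of \emph{configurations}, and a set of \emph{moves}. A move is a triple $(I,p,p')$ with $\varnothing\ne I\subseteq\llb1,n\rrb$ and $p,p'\in\prod_{i\in I}Q_i$. It applies to any configuration $q$ with $q|_I=p$, and replaces $q|_I$ by $p'$. We call $I$ its \emph{support}. A configuration is \emph{reachable} if some sequence of moves leads to it from the initial one.

Given sets $Y_i(s)\subseteq\Z^d$, for $i\in\llb1,n\rrb$ and $s\in Q_i$, a \emph{certificate} of a configuration $q$ is a tuple $(y_1,\dots,y_n)$ with $y_i\in Y_i(q_i)$ for all $i$ and $y_1+\dots+y_n=0$.
\end{definition}

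\begin{theorem}\label{th:certificates}
For every system there are $d\ge1$ and finite sets $Y_i(s)\subseteq\Z^d$ such that:
\begin{enumerate}[label={\rm(\textsc{c}\arabic*)}]
\item\label{C1} The initial configuration has a certificate.
\item\label{C2} Every configuration with a certificate is reachable.
\item\label{C3} If $y$ is a certificate of $q$, and a move with support $I$ turns $q$ into $q'$, then $q'$ has a certificate $y'$ with $y_i'=y_i$ for all $i\notin I$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$, for all systems simultaneously. If $n=1$, let $Y_1(s)$ be $\{0\}$ when $s$ is reachable and empty otherwise.

Let $n=k+1\ge2$. The idea is that each of the first $k$ agents leaves a report with agent $n$ whenever they move together. From the latest reports, agent $n$ reconstructs a past configuration and checks that it is reachable. The induction hypothesis guarantees that the reports come from a common history.

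\smallskip
\textsc{Step 1:} \emph{An auxiliary system.} Let $\Sigma$ have two kinds of letters, both acting on $Q_1\times\dots\times Q_k$. The \emph{internal} letters are the moves $(I,p,p')$ with $n\notin I$. Such a letter has domain $I$, and it performs the move if possible and does nothing otherwise. The \emph{updates} are the pairs $(i,s)$ with $i\le k$ and $s\in Q_i$. Such a letter has domain $\{i\}$, and it sets the $i$th coordinate to $s$.

Independent letters act by commuting maps. So we get a homomorphism $\varphi$ from $\mathbf T$ to a finite monoid of transformations. Let $\xi(t)$ be the result of applying $t$ to the first $k$ coordinates of the initial configuration. Take $\mu$ from Proposition \ref{prop:CMZ}, and regard its values as integers. For $i\le k$, let $\Sigma_i$ be the set of letters whose domain contains $i$, and $U_i\subseteq\Sigma_i$ the set of updates $(i,s)$. Put $U:=U_1\cup\dots\cup U_k$ and
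\[
\beta_i(t):=\mu(\partial_{U_i}t),\qquad \tau_i(t):=\bigl(\mu(\partial_{\Sigma_i}t),\beta_i(t)\bigr).
\]
We write $\beta(t)$ and $\tau(t)$ for the corresponding $k$-tuples. We have:
\begin{enumerate}[label=(\alph*)]
\item $\tau_i(t)$ determines $\xi(t)_i$. This follows from \ref{Z1}, because $\xi(t)_i=\xi(\partial_{\Sigma_i}t)_i$.
\item $\beta(t)$ determines $\xi(\partial_Ut)$, by \ref{Z2} and \ref{Z1}.
\item $\tau(ta)$ agrees with $\tau(t)$ outside $\dom(a)$, and its restriction to $\dom(a)$ is determined by $a$ and $\tau(t)|_{\dom(a)}$.
\end{enumerate}
To see (c), let $C$ be $\Sigma_i$ or $U_i$. Then $\partial_C(ta)$ equals $\partial_a(ta)$ if $a\in C$, and $\partial_Ct$ otherwise. Now use \ref{Z2} and \ref{Z3}, noting that $D(\{a\})=\bigcup_{i\in\dom(a)}\Sigma_i$.

Consider the system with $k$ agents in which the states of agent $i$ are the values of $\tau_i$, the initial configuration is $\tau(\varepsilon)$, and the moves are the triples
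\[
\bigl(\dom(a),\ \tau(t)|_{\dom(a)},\ \tau(ta)|_{\dom(a)}\bigr),\qquad t\in\mathbf T,\ a\in\Sigma.
\]
By (c), its reachable configurations are exactly the tuples $\tau(t)$. The induction hypothesis provides finite sets $\widehat Y_i(\cdot)\subseteq\Z^d$ for this system.

\smallskip
\textsc{Step 2:} \emph{The certificates.} Define finite subsets of $\Z^d\times\Z^k$ by
\begin{align*}
Y_i(s)&:=\bigl\{(z,\beta_i(t)\mathbf e_i): t\in\mathbf T,\ \xi(t)_i=s,\ z\in\widehat Y_i(\tau_i(t))\bigr\}\qquad(i\le k),\\
Y_n(s)&:=\bigl\{(0,-\beta(t)): t\in\mathbf T,\ (\xi(\partial_Ut),s)\text{ is reachable}\bigr\}.
\end{align*}
We claim that the certificates of $q$ are exactly the tuples
\begin{equation}\label{eq:cert}
y_i=(z_i,\beta_i(t)\mathbf e_i)\quad(i\le k),\qquad y_n=(0,-\beta(t)),
\end{equation}
where $z$ is a certificate of $\tau(t)$ in the auxiliary system and $t$ satisfies
\begin{equation}\label{eq:good}
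\xi(t)=(q_1,\dots,q_k)\quad\text{and}\quad(\xi(\partial_Ut),q_n)\text{ is reachable}.
\end{equation}
Such tuples are clearly certificates. Conversely, in a certificate of $q$, each $y_i$ with $i\le k$ comes from some trace $t_i$. The components in $\Z^d$ form a certificate of $(\tau_1(t_1),\dots,\tau_k(t_k))$. By \ref{C2} for the auxiliary system, this tuple equals $\tau(t)$ for a single trace $t$. Then \eqref{eq:cert} holds, and \eqref{eq:good} follows from (a) and (b).

\smallskip
\textsc{Step 3:} \emph{Verification.} Taking $t=\varepsilon$ gives \ref{C1}. Let $y$ be a certificate of $q$, with $t$ and $z$ as in Step 2. All events outside $\partial_Ut$ are internal, and internal letters preserve reachability. Hence
\begin{equation}\label{eq:between}
(\xi(r),q_n)\text{ is reachable for every prefix $r$ of $t$ containing }\partial_Ut.
\end{equation}
The case $r=t$ is \ref{C2}. For \ref{C3}, let a move with support $I$ turn $q$ into $q'$.

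\smallskip
\textsc{Case 1:} $n\notin I$. The move is an internal letter $a$. We have $\beta(ta)=\beta(t)$, and $ta$ satisfies \eqref{eq:good} for $q'$. By induction, $\tau(ta)$ has a certificate that agrees with $z$ outside $I$. Now \eqref{eq:cert} gives the required $y'$.

\smallskip
\textsc{Case 2:} $n\in I$. Put $J:=I\smallsetminus\{n\}$, and let $w$ be the product of the updates $(i,q_i')$ with $i\in J$. Then $\xi(tw)=(q'_1,\dots,q'_k)$, and $\beta(tw)$ agrees with $\beta(t)$ outside $J$. By induction, applied once for each letter of $w$, the tuple $\tau(tw)$ has a certificate that agrees with $z$ outside $J$. It remains to check that $(\xi(\partial_U(tw)),q_n')$ is reachable.

By \eqref{eq:prefix}, we have $\partial_U(tw)=rw$, where $r:=\partial_Ct$ and $C:=U\cup\bigcup_{i\in J}\Sigma_i$. The configuration $(\xi(r),q_n)$ is reachable by \eqref{eq:between}. It agrees with $q$ on $I$, because no event of $t\smallsetminus r$ involves an agent in $J$. So the given move applies to it, and turns it into $(\xi(rw),q_n')$.
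\end{proof}

\begin{remark}
Certifying a global property by local labels is the theme of proof-labeling schemes \cite{KKP}. For our purposes the essential feature is \ref{C3}, which implies that $\sum_{i\in I}y_i'=\sum_{i\in I}y_i$. These equalities will become equalities of sumsets.
\end{remark}

\section{Power monoids}\label{sec:power}

We first represent a class of finite monoids by infinite sets, and then pass to finite sets.

\begin{definition}
A \emph{nil monoid} is a finite ordered monoid $S$, with greatest element $\infty$, in which $c+b\ne c$ whenever $b\ne0$ and $c\ne\infty$.
\end{definition}

\begin{remark}\label{rem:nil}
Suppose that a finitely generated monoid $S$ has an absorbing element $\infty$, and that every non-zero element has a multiple equal to $\infty$. Then $S$ is a nil monoid under divisibility. Indeed, $S$ is finite and reduced, and $c+b=c$ with $b\ne0$ gives $c=c+jb=\infty$ for large $j$. It follows that $c+b+b'=c$ implies $c+b=c$, so divisibility is a partial order.
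\end{remark}

Fix a nil monoid $S$ and a non-zero $m\in S$. Put $h(c):=2^{|\{c'\in S\,:\,c'>c\}|}$ and $n:=h(0)$. The function $h$ is decreasing, it takes the value $1$ only at $\infty$, and
\begin{equation}\label{eq:halving}
h(c)\ge2h(c+b)\quad\text{whenever } c\ne\infty\text{ and }b\ne0.
\end{equation}
A \emph{labeled partition} is a partition of $\llb1,n\rrb$ into non-empty blocks, each labeled with a non-zero element of $S$. We start from a single block labeled $m$, and allow the following operations, in which $a,b\ne0$:
\begin{enumerate}[label={\rm(\textsc{m}\arabic*)}]
\item\label{M1} Merge two blocks labeled $a$ and $b$ into one labeled $a+b$.
\item\label{M2} Replace a label $a$ by a label $b\ge a$.
\item\label{M3} Split a block $B$ labeled $a+b$, with $|B|\ge2$, into two blocks labeled $a$ and $b$, each of size at least $\lfloor|B|/2\rfloor$.
\item\label{M4} Give a one-element block any non-zero label.
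\end{enumerate}
The last operation compensates for the impossibility of splitting a singleton. We need to know that it does no harm.

\begin{lemma}\label{lem:invariant}
In every labeled partition so obtained, the sum of the labels is $\ge m$.
\end{lemma}

\begin{proof}
For a union $T$ of blocks, let $\sigma(T)$ be the sum of the labels of the blocks outside $T$. We prove the statement by induction on the number of operations, together with
\begin{equation}\label{eq:invariant}
|T|\ge h(\sigma(T))\quad\text{for every non-empty union $T$ of blocks.}
\end{equation}
Both hold initially, and both are preserved by \ref{M1} and \ref{M2}. Operation \ref{M3} does not change the sum of the labels. If \ref{M4} is applied to $\{i\}$, then \eqref{eq:invariant} gives $\sigma(\{i\})=\infty$, so the sum of the labels is $\infty$ before and after.

It remains to check \eqref{eq:invariant} after \ref{M3} or \ref{M4}. Write $\sigma'$ for the new function. In \ref{M3}, we need only consider a set $T$ containing exactly one of the two new blocks, and we let $B'$ be the other. In \ref{M4}, we need only consider a set $T$ not containing the relabeled block, and we let $B'$ be that block. In either case $T^*:=T\cup B'$ is a union of old blocks, $|T|\ge\lfloor|T^*|/2\rfloor$, and $\sigma'(T)=\sigma(T^*)+b$ with $b\ne0$. If $\sigma(T^*)=\infty$, then $h(\sigma'(T))=1\le|T|$. Otherwise, \eqref{eq:halving} gives $|T^*|\ge h(\sigma(T^*))\ge2h(\sigma'(T))$, and again $|T|\ge h(\sigma'(T))$.
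\end{proof}

\begin{proposition}\label{prop:test}
There are $d\ge1$, an order-preserving homomorphism $\Theta:S\to\mathcal P_0(\N^d)$, and a vector $x\in\N^d$ such that $x\in\Theta(a)$ if and only if $a\ge m$.
\end{proposition}

\begin{proof}
Let the states of agent $i\in\llb1,n\rrb$ be the pairs $(B,a)$ with $i\in B\subseteq\llb1,n\rrb$ and $a\in S\smallsetminus\{0\}$. A labeled partition is then a configuration, in which each agent holds its block and the label of that block. Each instance of \ref{M1}--\ref{M4} is a move, supported on the blocks involved. Apply Theorem \ref{th:certificates} to this system.

Replace each $y\in Y_i(B,a)$ by $(y+z,\mathbf e_i)$, where $\mathbf e_i\in\N^n$ and $z$ is a fixed vector large enough to make all coordinates non-negative. Put $x:=(nz,\mathbf e_1+\dots+\mathbf e_n)$, and let $d$ now denote the dimension of these vectors. A family of the new vectors has sum $x$ precisely when it has one member for each agent and comes from a certificate. For $a\ne0$, set
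\[
W(a):=\bigcup_{\varnothing\ne B\subseteq\llb1,n\rrb}\ \sum_{i\in B}Y_i(B,a),
\]
and let $M\subseteq\N^d$ be the monoid generated by all these sets. By \ref{C1}, we have $x\in W(m)$. Call $w\in M$ \emph{live} if $x-w\in M$. The elements that are not live form an ideal $J$ of $M$. We claim that, for all $a,b\ne0$:
\begin{enumerate}[label=(\alph*)]
\item Every live element of $W(a)+W(b)$ lies in $W(a+b)$.
\item If $a\le b$, every live element of $W(a)$ lies in $W(b)$.
\item Every live element of $W(a+b)$ lies in $W(a)+W(b)$ or in $W(a)$.
\end{enumerate}
Indeed, a live element of one of these forms can be completed to a sum $x=w_1+\dots+w_r$ with $w_j\in W(a_j)$, in which it appears as $w_1+w_2$ in case (a), and as $w_1$ in the other cases. The sets $B$ used to represent the $w_j$ partition $\llb1,n\rrb$, so we have a certificate of a labeled partition. By \ref{C3}, any move can be performed without changing the sum of the vectors over its support. Now \ref{M1} gives (a), and \ref{M2} gives (b). For (c), use \ref{M3} if the block of $w_1$ has at least two elements, and \ref{M4} otherwise.

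Define $\Theta(0):=\{0\}$, and $\Theta(a):=\{0\}\cup W(a)\cup J$ for $a\ne0$. By (b), $\Theta$ preserves the order. Let $a,b\ne0$. An element of $\Theta(a)+\Theta(b)$ that is not in $J$ has both summands outside $J$, so it lies in $\Theta(a+b)$ by (a) and (b). Conversely, $\Theta(a)\subseteq\Theta(a)+\Theta(b)$, and so (c) yields $\Theta(a+b)\subseteq\Theta(a)+\Theta(b)$. Thus $\Theta$ is a homomorphism.

If $a\ge m$, then $x\in\Theta(m)\subseteq\Theta(a)$. Conversely, let $x\in\Theta(a)$. Since $x$ is live and non-zero, we have $x\in W(a)$. So the single block labeled $a$ has a certificate, and $a\ge m$ by \ref{C2} and Lemma \ref{lem:invariant}.
\end{proof}

\begin{theorem}\label{th:nil}
Let $S$ be a finite direct product of nil monoids, with the product order. There are a homomorphism $\Psi:S\to\mathcal P_0(\N)$ and an integer $K\ge1$ such that $\Psi(a)\cap\llb0,K\rrb\subseteq\Psi(b)$ if and only if $a\le b$.
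\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:test} to each non-zero element of each factor, and take the Cartesian product of the resulting sets. Pad each of the vectors $x$ with zeros. We obtain an order-preserving homomorphism $\Theta:S\to\mathcal P_0(\N^d)$ and a finite set $X\subseteq\N^d$ such that $\Theta(a)\cap X\subseteq\Theta(b)$ implies $a\le b$.

Write $|v|$ for the sum of the coordinates of $v\in\N^d$. Choose $g\ge2$ with $g>|x|$ for all $x\in X$, and put
\[
\lambda(v):=v_1+gv_2+\dots+g^{d-1}v_d+g^d|v|,\qquad K:=g^{d+1}-1.
\]
If $|v|\ge g$, then $\lambda(v)>K$. If $|v|<g$, then $\lambda(v)\le K$, and $v$ can be read off the base-$g$ digits of $\lambda(v)$. Thus each $x\in X$ is the only preimage of $\lambda(x)$, and we may take $\Psi(a):=\lambda(\Theta(a))$.
\end{proof}

A finite monoid is \emph{aperiodic} if it satisfies an identity $ja=(j+1)a$, or equivalently if it contains no non-trivial group. The ideal class monoid of a numerical semigroup $\Gamma$ can be identified with $\{I\in\mathcal P_0(\N): I+\Gamma=I\}$ under set addition \cite{CDG}. It is finite, and it is aperiodic because $jI\subseteq(j+1)I$.

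\begin{corollary}\label{cor:aperiodic}
A finite commutative monoid embeds in the ideal class monoid of a numerical semigroup if and only if it is aperiodic.
\end{corollary}

\begin{proof}
Let $H$ be finite and satisfy $ja=(j+1)a$. Divisibility is a partial order on $H$, since $c=c+b+b'$ gives $c=c+jb+jb'=c+b$. For $a\in H$, let $S_a$ be the quotient of $H$ that identifies elements $c$ having the same set $R_a(c):=\{u: c+u\text{ divides }a\}$. If $a+g=a$, then $R_a(g)=R_a(0)$. Otherwise, $jg$ does not divide $a$, so $R_a(jg)=\varnothing$ and the class of $jg$ is absorbing. By Remark \ref{rem:nil}, $S_a$ is a nil monoid.

If $b$ does not divide $a$, then $R_a(b)=\varnothing\ne R_a(a)$. Hence $H$ embeds in $\prod_aS_a$. With $\Psi$ and $K$ as in Theorem \ref{th:nil}, the map $c\mapsto\Psi(c)\cup\N_{>K}$ embeds this product in the ideal class monoid of $\{0\}\cup\N_{>K}$.
\end{proof}

We now pass to finite sets. To make them irreducible, we use Shitov's theorem that only $o(2^N)$ of the subsets of $\llb0,N\rrb$ containing $0$ fail to be atoms of $\PN$; see \cite{Sh} or \cite[Theorem 6.1]{BG}. Fixing the ends of a set and randomizing its middle is a familiar device, used for instance in \cite{MO}.

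\begin{proposition}\label{prop:finite}
Let $H$ be a finitely generated monoid with a grading $\delta$ of rank one, and let $\pi$ be a homomorphism from $H$ to a finite product $S$ of nil monoids.
\begin{enumerate}[label={\rm(\roman*)}]
\item There is a homomorphism $\Phi:H\to\PN$ such that $\Phi(a)\subseteq\Phi(b)$ if and only if $\delta(a)\le\delta(b)$ and $\pi(a)\le\pi(b)$.
\item There is a homomorphism $\Phi':H\to\PN$ that maps atoms to atoms, and for which $\Phi'(a)$ determines $\delta(a)$ and $\pi(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $\Psi$ and $K$ from Theorem \ref{th:nil}, choose an integer $L>2K$, and put
\[
\Phi(a):=\bigl(\Psi(\pi(a))\cap\llb0,K\rrb\bigr)\cup\llb K+1,L\delta(a)\rrb.
\]
Then $\Phi(0)=\{0\}$ and $\max\Phi(a)=L\delta(a)$. For $a,b\ne0$, the sets $\Phi(a)+\Phi(b)$ and $\Phi(a+b)$ agree on $\llb0,K\rrb$. They also agree beyond $K$, since the former contains both $\llb K+1,L\delta(a)\rrb$ and $\llb2K+2,L\delta(a+b)\rrb$. The assertion on inclusions follows from Theorem \ref{th:nil}.

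(ii) The atoms of $H$ are finite in number and generate $H$. Fix $K'>K$ and $L>2K'$. For each atom $g$, form $A_g$ from $\Phi(g)$ by deleting each element of $\llb K',L\delta(g)-K'\rrb$ with probability $1/2$, all choices being independent.

Let $g,g'$ be atoms, possibly equal, and put $N:=L\delta(g+g')$. Take $z\in\Phi(g+g')$ and set $j:=\min(z,N-z)$. If $j<K'$, every representation of $z$ in $\Phi(g)+\Phi(g')$ survives. In general, $z$ has at least $\min(j,L)-2K-1$ representations with both summands greater than $K$. At least half of these can be chosen to involve pairwise disjoint sets of integers, and each survives with probability at least $1/4$. Hence
\[
\Pr\bigl(A_g+A_{g'}\ne\Phi(g+g')\bigr)\le2\sum_{j\ge K'}(3/4)^{(j-2K-1)/2}+(N+1)(3/4)^{(L-2K-1)/2}.
\]
Moreover, $A_g$ is uniformly distributed among $2^{L\delta(g)-2K'+1}$ subsets of $\llb0,L\delta(g)\rrb$. So, for fixed $K'$, it is an atom with probability tending to $1$ as $L\to\infty$. Choosing first $K'$ and then $L$ large, we find atoms $A_g$ such that $A_g+A_{g'}=\Phi(g+g')$ for all atoms $g,g'$.

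Put $\Phi'(g):=A_g$ for atoms, and $\Phi'(a):=\Phi(a)$ for all other elements. From $A_{g'}\subseteq\Phi(g')$ we get $A_g+\Phi(g')=\Phi(g+g')$, and therefore $A_g+\Phi(b)=\Phi(g+b)$ for every $b\ne0$. Thus $\Phi'$ is a homomorphism. Finally, $\Phi'(a)$ and $\Phi(a)$ have the same maximum and agree on $\llb0,K\rrb$.
\end{proof}

\section{The laws of set addition}\label{sec:laws}

To apply Proposition \ref{prop:finite}, we need a grading. It is supplied by unit-cancellativity.

\begin{lemma}\label{lem:grading}
Let $H$ be a finitely generated, unit-cancellative ordered monoid, and $E\subseteq H$ a finite set. Then $H$ has a grading $\delta$ of rank one such that $\delta(a)\le\delta(b)$ for all $a,b\in E$ with $a\le b$.
\end{lemma}

\begin{proof}
Choose non-zero generators of $H$, and let $f:\N^k\to H$ be the corresponding surjection. Let $R\subseteq\N^k\times\N^k$ consist of a finite set of defining relations, each taken in both directions, and of one preimage of each pair $(a,b)\in E^2$ with $a\le b$. Then $f(u)\le f(v)$ for all $(u,v)\in R$.

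It suffices to find a rational vector $w$, with all coordinates at least $1$, such that $w\cdot(v-u)\ge0$ for all $(u,v)\in R$. If there is none, Farkas' lemma gives non-negative integers $\lambda_{u,v}$ for which $p:=\sum\lambda_{u,v}(u-v)$ is a non-zero element of $\N^k$. Put $c:=f(\sum\lambda_{u,v}v)$. Then
\[
c\le c+f(p)=f\Bigl(\sum\lambda_{u,v}u\Bigr)\le c.
\]
As $H$ is reduced and $f(p)\ne0$, this contradicts unit-cancellativity.
\end{proof}

\begin{theorem}\label{th:local}
Let $H$ be a reduced, unit-cancellative monoid, and $E\subseteq H$ a finite set.
\begin{enumerate}[label={\rm(\roman*)}]
\item There is a homomorphism $\langle E\rangle\to\PN$ that is injective on $E$ and maps atoms to atoms.
\item If $\le$ makes $H$ an ordered monoid, there is a homomorphism $\Phi:\langle E\rangle\to\PN$ such that, for $a,b\in E$, we have $\Phi(a)\subseteq\Phi(b)$ if and only if $a\le b$.
\end{enumerate}
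\end{theorem}

\begin{proof}
We may assume $H=\langle E\rangle$, since an atom of $H$ lying in $\langle E\rangle$ is an atom there. In (i), order $H$ by divisibility. Take $\delta$ from Lemma \ref{lem:grading}, and write $a\le'b$ if $a\le b$ and $\delta(a)\le\delta(b)$. This makes $H$ an ordered monoid again, and $\le'$ agrees with $\le$ on $E$.

Choose $N\in\N$ with $\delta(E)\subseteq\llb0,N\rrb$. Let $S$ consist of the finitely many $a\in H$ with $\delta(a)\le N$, ordered by $\le'$, and of a new element $\infty$ that is greatest and absorbing. Declare every sum of degree greater than $N$ to be $\infty$. Then $S$ is a nil monoid, and the natural map $\pi:H\to S$ is a homomorphism fixing $E$ pointwise. Both assertions follow from Proposition \ref{prop:finite}.
\end{proof}

This proves part (i) of the Main Theorem. The converse follows by taking $E=\{0,a,b\}$, because in $\PN$ each of $A+B=A$ and $A+B=\{0\}$ forces $B=\{0\}$.

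\begin{corollary}\label{cor:axioms}
A universal sentence holds in $(\PN,+,\{0\},\subseteq)$ if and only if it holds in all unit-cancellative ordered monoids. A universal sentence not involving the order holds in $\PN$ if and only if it holds in all reduced, unit-cancellative monoids.
\end{corollary}

\begin{proof}
The monoid $\PN$ belongs to both classes. If a sentence fails at some tuple of elements of a monoid $H$ in the relevant class, let $E$ be the set of values of all its subterms at that tuple. Theorem \ref{th:local} transports the counterexample to $\PN$.
\end{proof}

To embed a whole monoid, rather than a finite fragment, we must account for one more constraint.

\begin{definition}
A grading $\delta$ is \emph{tight} if, whenever $\delta(a)=\delta(b)$, there is $k\in\N$ with $a+k(a+b)=b+k(a+b)$.
\end{definition}

The next lemma is a standard observation on iterated sumsets, cf.\ \cite{Kh}.

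\begin{lemma}\label{lem:hull}
If $A,B\in\Pf(\Z^d)$ have the same convex hull, then $A+k(A+B)=B+k(A+B)$ for all large $k$.
\end{lemma}

\begin{proof}
Let $V\subseteq A\cap B$ be the set of vertices of the hull. Each $x\in A$ is a rational convex combination of $V$, so there is $q\ge1$ with $qx\in qV$ for all $x\in A$. If $k\ge q|A|$, any sum of $k+1$ elements of $A$ repeats some element $q$ times, whence $(k+1)A=kA+V$. The same holds for $B$ when $k$ is large. So both sides equal $kA+kB+V$.
\end{proof}

For the converse, we adapt the classical primary decomposition of congruences (see \cite{Gr}) to the graded setting.

\begin{lemma}\label{lem:subdirect}
Let $H$ be a finitely generated monoid with a tight grading $\delta$ of any rank. There is a homomorphism $\pi$ from $H$ to a finite product of nil monoids such that $a\mapsto(\delta(a),\pi(a))$ is injective.
\end{lemma}

\begin{proof}
Call a congruence \emph{homogeneous} if it relates only elements of equal degree. The quotient by such a congruence inherits a tight grading. Suppose the lemma is false. By the ascending chain condition, we may assume that it fails for $H$ but holds for every quotient of $H$ by a homogeneous congruence other than equality. Then two homogeneous congruences other than equality cannot intersect in equality, since the maps for the two quotients would combine into one for $H$.

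Let $F$ be the submonoid of cancellative elements of $H$. By tightness, $\delta$ is injective on $F$. Let $J$ be maximal among the ideals on which $\delta$ is injective. Observe that $\delta$ is also injective on the ideal $\{a: a+f\in J\text{ for some }f\in F\}$, because any two of its elements can be moved into $J$ by a common $f\in F$. Hence
\begin{equation}\label{eq:saturated}
a+f\in J\text{ and }f\in F\quad\text{imply}\quad a\in J.
\end{equation}

We claim that every $g\notin F$ has a multiple in $J$. The congruences $\rho_k:=\{(a,b): a+kg=b+kg\}$ and the ideals $J_k:=\{a: a+kg\in J\}$ increase with $k$. Choose $k\ge1$ with $\rho_k=\rho_{2k}$ and $J_k=J_{2k}$. Put $J':=J\cup(kg+H)$, and let $\sigma$ be the congruence that identifies elements of $J'$ of equal degree, and nothing else.

Suppose that $(a,b)\in\rho_k\cap\sigma$ and $a\ne b$. Then $a$ and $b$ lie in $J'$ but not both in $J$, say $b=kg+b'\notin J$. If $a\in J$, then $b'+2kg=a+kg\in J$, so $b'\in J_{2k}=J_k$ and $b\in J$, which is false. Thus $a=kg+a'$ for some $a'$, and $(a',b')\in\rho_{2k}=\rho_k$ gives $a=b$, which is false too. Therefore $\rho_k\cap\sigma$ is equality. Both congruences are homogeneous, and $\rho_k$ is not equality because $g\notin F$. So $\sigma$ is equality, and $J'=J$ by maximality. This proves the claim.

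Write $a\sim b$ if $a,b\in J$, or if $a+f=b+f'$ for some $f,f'\in F$. By \eqref{eq:saturated}, this is a congruence. The quotient is a nil monoid, by the claim and Remark \ref{rem:nil}; it is trivial if $F=H$. Suppose that $a\sim b$ and $\delta(a)=\delta(b)$. If $a,b\in J$, then $a=b$. If $a+f=b+f'$, then $\delta(f)=\delta(f')$, so $f=f'$ and again $a=b$. Thus the lemma holds for $H$, a contradiction.
\end{proof}

\begin{theorem}\label{th:global}
For a finitely generated monoid $H$, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $H$ embeds in $\PN$.
\item $H$ has an embedding in $\PN$ that maps atoms to atoms.
\item $H$ has a tight grading of rank one.
\item $H$ is reduced and unit-cancellative, and each of its submonoids has a cyclic Grothendieck group.
\end{enumerate}
Moreover, for every $d\ge2$, the monoid $H$ embeds in $\Pf(\N^d)$ if and only if it has a tight grading of some rank. The same holds for $\Pf(\Z^d)$.
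\end{theorem}

\begin{proof}
Lemma \ref{lem:hull} shows that $A\mapsto\max A$ is a tight grading, so (a) implies (c). Lemma \ref{lem:subdirect} and Proposition \ref{prop:finite}(ii) show that (c) implies (b), and (b) trivially implies (a).

Assume (c). A monoid with a grading is reduced and unit-cancellative. By tightness, the grading embeds the Grothendieck group of each submonoid in $\Z$. This gives (d). Conversely, assume (d), and take a grading $\delta$ from Lemma \ref{lem:grading}. If $\delta(a)=\delta(b)\ne0$, then $\delta$ induces a non-zero homomorphism from the cyclic Grothendieck group of $\langle a,b\rangle$ to $\Z$, which must be injective. So $a+c=b+c$ for some $c\in\langle a,b\rangle$. Since $c$ divides a multiple of $a+b$, the grading is tight.

Now let $H$ be a finitely generated submonoid of $\Pf(\Z^d)$. Each $\ell\in\Z^d$ gives a homomorphism $H\to\N: A\mapsto\max_{x\in A}\ell\cdot x$. These homomorphisms span a finite-dimensional rational vector space. Let $\delta$ have a finite spanning subfamily as its coordinates. Sets with the same value of $\delta$ then have the same convex hull, so $\delta$ is a grading, and it is tight by Lemma \ref{lem:hull}.

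Conversely, let $\delta=(\delta_1,\dots,\delta_r)$ be a tight grading of $H$, and take $\pi$ from Lemma \ref{lem:subdirect}. Apply Proposition \ref{prop:finite}(i) to $\pi$ and $\delta_1+\dots+\delta_r$ to obtain $\Phi$, and consider the homomorphism
\[
H\to\Pf(\N^2):\quad a\mapsto(\Phi(a)\times\{0\})+\sum_{i=1}^r\delta_i(a)\{(0,0),(i,1)\}.
\]
The image of $a$ meets the horizontal axis in $\Phi(a)\times\{0\}$, which determines $\pi(a)$. Its convex hull is a sum of pairwise non-parallel segments, and the edges parallel to $(i,1)$ determine $\delta_i(a)$. So the homomorphism is injective.
\end{proof}

If a multiplicative monoid $M$, commutative or not, has an element $x$ of infinite order, then $A\mapsto\{x^a:a\in A\}$ embeds $\PN$ in the power monoid of $M$, cf.\ \cite[Theorem 3.8]{FT}. So all the monoids in Theorem \ref{th:global}(d) occur there as well. A similar transfer applies to ideals. The embedding in the next proof is due to Geroldinger and Khadam \cite[Proposition 5.13]{GK} in the case of polynomial rings.

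\begin{corollary}\label{cor:ideals}
Let $R$ be a Noetherian domain of dimension at least two. A universal sentence in the language of monoids holds for the non-zero ideals of $R$ under multiplication if and only if it holds in all reduced, unit-cancellative commutative monoids.
\end{corollary}

\begin{proof}
The monoid of non-zero ideals is reduced, and it is unit-cancellative by Nakayama's lemma. By Corollary \ref{cor:axioms}, it suffices to embed $\PN$ in it. Choose a prime $\mathfrak p$ of height two and elements $x,y\in\mathfrak p$ forming a system of parameters of $R_{\mathfrak p}$. The map $A\mapsto I_A:=(x^ay^{\max A-a}:a\in A)$ is a homomorphism.

Put $\mathfrak q:=(x,y)R_{\mathfrak p}$. Systems of parameters are analytically independent \cite[Theorem 14.5]{Ma}; that is, the monomials of degree $n$ in $x$ and $y$ form a basis of $\mathfrak q^n/\mathfrak p\mathfrak q^n$ over the residue field. Hence $\max A$ is the largest $n$ with $I_A\subseteq\mathfrak q^n$, and the image of $I_AR_{\mathfrak p}$ in $\mathfrak q^n/\mathfrak p\mathfrak q^n$ determines $A$.
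\end{proof}

Lastly, the laws of set addition can be recognized by an algorithm, whereas arbitrary first-order statements cannot.

\begin{corollary}\label{cor:pspace}
The universal and existential theories of $(\PN,+,\{0\},\subseteq)$ are {\rm PSPACE}-complete. The full first-order theory is undecidable.
\end{corollary}

\begin{proof}
It is enough to treat existential sentences. Identify terms in $k$ unknowns with vectors in $\N^k$, and read a finite set $R\subseteq\N^k\times\N^k$ as a system of inclusions. A \emph{weight} is a vector $w\in\N^k$ with $w\cdot u\le w\cdot v$ for all $(u,v)\in R$. Call an index $i$ \emph{null} if $w_i=0$ for all weights. Let $\preceq$ be the smallest translation-invariant preorder on $\N^k$ containing $R$, all pairs $(0,\mathbf e_i)$, and the pairs $(\mathbf e_i,0)$ with $i$ null.

The maxima of any solution of $R$ form a weight. So every solution satisfies the inclusion $u\subseteq v$ whenever $u\preceq v$. On the other hand, some weight $w$ is positive at all non-null indices. It grades the ordered monoid obtained from $(\N^k,\preceq)$ by identifying equivalent vectors, which is therefore unit-cancellative. By Theorem \ref{th:local}(ii), $R$ and finitely many non-inclusions $u\not\subseteq v$ have a common solution if and only if $u\not\preceq v$ for each of the latter.

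To decide a sentence, replace equalities by pairs of inclusions and try all assignments of truth values to the inclusions. Linear programming gives the null indices and a weight $w$ as above with polynomially many digits. After the null coordinates are discarded, a derivation of $u\preceq v$ passes only through vectors $z$ with $w\cdot z\le w\cdot v$. These have polynomially many digits, so the problem is in PSPACE by Savitch's theorem.

For hardness, fix a linear bounded automaton whose acceptance problem is PSPACE-complete (see \cite{GJ}), with one accepting configuration for each input length. Use an unknown $X_{p,s}$ for ``cell $p$ contains $s$'' and an unknown $Y_{p,q}$ for ``the head is at $p$ in state $q$''. Encode each transition by an inclusion
\[
X_{p,s}+Y_{p,q}\subseteq X_{p,s'}+Y_{p',q'}.
\]
The all-ones vector is a weight, and the terms $u$ and $v$ describing the initial and accepting configurations have equal weight. Thus $u\preceq v$ exactly when the input is accepted. So these inclusions, together with $u\not\subseteq v$, are solvable exactly when it is rejected.

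For the last assertion, note that $\max A=\max B$ if and only if $A+C=B+C$ for some $C$. This interprets $(\N,+)$, and $\{0,n\}$ is definable as the smallest set with maximum $n$. For $m,n\ge1$, there is a set $X\in\PN$ with
\[
\max X=m\quad\text{and}\quad X+\{0,n\}\subseteq X+\{0,m+n\}
\]
if and only if $n$ divides $m$, because the inclusion says that $X+n\subseteq X\cup\{m+n\}$. The theory of the positive integers with addition and divisibility is undecidable \cite{Ro}.
\end{proof}

\section{Prospects for future research}

An atom-preserving embedding carries each factorization of an element to a factorization of its image, but the image may have others. This cannot be avoided in general. For every $A\ne\{0\}$ in $\PN$ we have $3A=A+(2A\smallsetminus\{\max A\})$, cf.\ \cite[\S\,4]{BG}, so the triple of an atom never factors uniquely. Accordingly, our results do not decide the conjecture on sets of lengths in \cite[\S\,5]{FT}. It would be interesting to know which finite partial monoids occur as the full set of divisors of an element of $\PN$.

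Our construction is also very wasteful, since it applies Proposition \ref{prop:CMZ} once for each agent after the first. How large must the sets be, in the worst case, to solve a solvable system of equations and inequations of given length? Finally, we do not know whether the existential theory in Corollary \ref{cor:pspace} remains decidable when particular finite sets are allowed as constants, or when union is added to the language.

\end{document}
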